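# Stability of Brane Cosmologies without Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how short waves propagate along a brane with a scalar curvature term in its action when no symmetry relates the two sides. About a general solution there are two bending modes, which obey a quartic characteristic equation. For a Robertson-Walker brane with arbitrary AdS lengths and bulk masses, we obtain necessary and sufficient conditions for these modes to have positive energy. We find that 1) a vacuum bubble violates these conditions whenever matter increases its expansion rate, although a bubble driven by a bulk mass can satisfy them, and 2) the radiation-filled Randall-Sundrum universe, with the orbifold removed, has an ill-posed epoch if the curvature term is below a sharp threshold. We also give an explicit bound on the curvature term that ensures short-wavelength stability at every density, for any ratio of the AdS lengths.

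## 1. Introduction.

A 3-brane between two slices of five dimensional anti-de Sitter (AdS) space can support four dimensional gravity [1] and a Robertson-Walker cosmology [2]. Collins and Holdom [3] showed that the standard expansion law can survive when the orbifold symmetry is dropped and a scalar curvature term, also familiar from the DGP model [4], is added to the brane action. Their examples included a vacuum bubble driven by a bulk mass, and a bubble between two AdS regions driven in the usual way by matter. The four branches of the general Friedmann equation have since been described in detail [5], and the bubble geometry is now the basis of dark bubble cosmology [6].

Less is known about which of these universes are stable. For asymmetric branes with a curvature term, the spectrum has been found when the brane is flat [7] or de Sitter [8]. Koyama, Padilla and Silva [8] found a ghost on a de Sitter brane whenever the bulk has infinite volume, but left open whether this conclusion transfers to a general Robertson-Walker brane. The same question is raised in [5], where the remaining branch is expected to be free of ghosts. General backgrounds have been treated with an orbifold symmetry, in which case a single bending mode propagates in a metric built from the extrinsic curvature [9,10]. The same tensor controls the Dirichlet problem for Einstein's equations [11]. Without a curvature term, the transverse motion of a wall is governed by its stress tensor, and a shell under pressure is unstable to warping [12].

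We treat a general background, two unrelated bulk regions and a brane curvature term together. The two bending modes then mix, and the determinant of their kinetic matrix is fixed by the Friedmann equation. This settles the question of [5,8] at short wavelengths, for any expansion rate and any bulk masses. The calculation is local to the brane, so it does not depend on the conditions imposed at a distant AdS boundary.

The next section sets out the action and its cosmological solutions. In section three we derive the characteristic equation, and in section four we turn it into a stability criterion. Section five applies the criterion to vacuum bubbles. Section six finds how large the curvature term must be to stabilize a Randall-Sundrum universe, and section seven concludes.

## 2. The Action and Its Cosmological Solutions.

Let the brane ${\cal B}$, with metric $h_{\mu\nu}$, be the common boundary of two regions ${\cal M}_1$ and ${\cal M}_2$. The unit normal $N_i$ points out of ${\cal M}_i$, and $K_{i\mu\nu}$ is the corresponding extrinsic curvature. The action is

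$$
S=\sum_{i}\frac{1}{16\pi G}\left[\int_{{\cal M}_i}\!\sqrt{-g}\Big(R_5+\frac{12}{\ell_i^2}\Big)+2\int_{\cal B}\!\sqrt{-h}\,K_i\right]+\int_{\cal B}\!\sqrt{-h}\left[\frac{L\,{\cal R}}{16\pi G}-\sigma+{\cal L}_{\rm matter}\right].
\tag{2.1}
$$

In the notation of [3], $L=b\ell/2$. We assume $L\ge0$. The matter consists of perfect fluids with $\rho+p>0$ and sound speeds $0\le c_s^2\le1$. In terms of

$$
Z_{i\mu\nu}=\tfrac13\left(K_ih_{\mu\nu}-K_{i\mu\nu}\right),
\tag{2.2}
$$

the Israel condition [13] is

$$
{\cal E}_{\mu\nu}\equiv L\,{\cal G}_{\mu\nu}-3(Z_1+Z_2)_{\mu\nu}-8\pi G\,(T_{\mu\nu}-\sigma h_{\mu\nu})=0,
\tag{2.3}
$$

where ${\cal G}_{\mu\nu}$ is the Einstein tensor of $h_{\mu\nu}$. The Codazzi equation gives $\nabla^\mu Z_{i\mu\nu}=0$.

For a cosmology, each bulk metric is AdS-Schwarzschild, with $-g_{tt}=r^2/\ell_i^2+k-m_i/r^2$, and the brane lies at $r=R(\tau)$. Writing $X=(\dot R^2+k)/R^2$, one has [2,3]

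$$
Z_i{}^\mu{}_\nu={\rm diag}(\kappa_i,\gamma_i,\gamma_i,\gamma_i),\qquad
\kappa_i=\pm\sqrt{X+\frac1{\ell_i^2}-\frac{m_i}{R^4}},\qquad
\gamma_i=\kappa_i+\tfrac13\kappa_i' .
\tag{2.4}
$$

A prime denotes $R\,d/dR$, and the last relation is the Codazzi equation. We call ${\cal M}_i$ an *interior* if $\kappa_i>0$ and an *exterior* if $\kappa_i<0$. The Randall-Sundrum geometry has two interiors, while a vacuum bubble has one of each.

Let a hat denote multiplication by $8\pi G/3$. The Friedmann equation is

$$
LX+\kappa_1+\kappa_2=\hat\sigma+\hat\rho .
\tag{2.5}
$$

We define the cosmological Newton constant by $\partial X/\partial\rho=8\pi G_4/3$, at fixed $R$ and $m_i$. Then

$$
\frac{G}{G_4}=L+\frac1{2\kappa_1}+\frac1{2\kappa_2}.
\tag{2.6}
$$

A standard cosmology driven by matter on the brane requires $G_4>0$. When the bulk masses vanish, (2.5) and the conservation law $\rho'=-3(\rho+p)$ give

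$$
\gamma_i=\kappa_i-\frac{\epsilon}{\kappa_i},\qquad
\epsilon\equiv-\frac{X'}6=\frac{\hat\rho+\hat p}{2L+1/\kappa_1+1/\kappa_2}.
\tag{2.7}
$$

## 3. Short Waves on the Boundary.

### 3.1. The Characteristic Equation.

In this section the background is any analytic solution, with no symmetry assumed. We seek perturbations on the brane in the form of asymptotic series

$$
e^{i\lambda W(x)}\sum_n\lambda^{-n}u_n(x),\qquad\lambda\to\infty .
\tag{3.1}
$$

The wave vector $q_\mu=\partial_\mu W=(-\omega,{\bf q})$ may be complex. We require $q^2\ne0$, which excludes the light cone of the ordinary gravitons.

We use three standard facts about formal pseudodifferential operators acting on such series [14].

- Principal symbols multiply under composition.
- An operator with an invertible principal symbol is invertible, order by order in $1/\lambda$.
- If a scalar operator has principal symbol $d$, with $d(x,\partial W)=0$ and $\partial d/\partial\omega\ne0$, it annihilates a series with $u_0\ne0$. The coefficients are fixed by transport equations along $\partial d/\partial q_\mu$.

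We denote operators by their principal symbols, with powers of $\lambda$ absorbed into $q$, and write $O_j$ for any operator of order at most $j$.

Define $\Pi_{\mu\nu}=h_{\mu\nu}-q_\mu q_\nu/q^2$. A symmetric tensor on the brane splits into a transverse traceless (TT) part, a scalar part proportional to $\Pi_{\mu\nu}$, and a longitudinal part $q_{(\mu}v_{\nu)}$. These have five, one and four components respectively.

We first solve the bulk equations on one side, in Gaussian coordinates with $N=\partial_y$ and $y\le0$. Extend $W$ to a solution of $g^{ab}\partial_aW\partial_bW=0$, with $\partial_yW=-i\eta$ on the brane, where $\eta=\sqrt{q^2}$. We choose ${\rm Re}\,\eta>0$, so that the wave decays into the bulk. For real timelike $q$ we choose the outgoing root.

In harmonic gauge, the metric perturbation $e_{ab}$ obeys

$$
\Box e_{ab}+2R_{acbd}\,e^{cd}=0,\qquad C_b\equiv\nabla^ae_{ab}-\tfrac12\nabla_be^a{}_a=0 .
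\tag{3.2}
$$

Since $\eta\neq0$, the transport equations for the wave equation are transverse to the brane, and they determine $e_{ab}$ from its boundary value. Factoring the wave operator into two first order factors shows that $\partial_ye=(\eta+O_0)e$. The vector $C_b$ obeys a homogeneous wave equation, so it vanishes if it vanishes on the brane.

A residual gauge vector $\zeta_a$ changes $e_{ay}$ at leading order by $i(\zeta_y\partial_aW+\zeta_a\partial_yW)$. This map is invertible, so we may set $e_{ay}=0$ on the brane. At leading order, $C_y=0$ then says that $e_{\mu\nu}$ is traceless, and $C_\mu=0$ says that it is transverse. The general bulk solution therefore has the boundary value

$$
e_{\mu\nu}=\theta_{\mu\nu}+O_{-1}\theta ,
\tag{3.3}
$$

where $\theta$ is an arbitrary TT series.

In this gauge the brane is bent, as in [15]. Let its displacement in ${\cal M}_i$ be $\xi_i$ along the normal and $v_i^\mu$ along the brane. Then

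$$
\begin{aligned}
\delta h_{i\mu\nu}&=e_{i\mu\nu}+2\xi_iK_{i\mu\nu}+2\nabla_{(\mu}v_{i\nu)},\\
\delta K_{i\mu\nu}&=\tfrac12\partial_ye_{i\mu\nu}-\nabla_\mu\nabla_\nu\xi_i+\xi_i\,\partial_yK_{i\mu\nu}+{\cal L}_{v_i}K_{i\mu\nu}.
\end{aligned}
\tag{3.4}
$$

Both $\delta h_i$ must equal the perturbation of the brane metric. A choice of coordinates on the brane removes its longitudinal part, leaving

$$
\delta h_{\mu\nu}=\chi_{\mu\nu}+2\varphi\,\Pi_{\mu\nu},
\tag{3.5}
$$

where $\chi$ is TT.

The TT and longitudinal parts of $\delta h_i=\delta h$ have an invertible symbol in $(\theta_i,v_i)$. They give $\theta_i=\chi-2\xi_iK_i^{TT}+O_{-1}$ and $v_i=O_{-1}$, where the operators act on $(\chi,\varphi,\xi_i)$. For the scalar part, note that

$$
\Pi^{\mu\nu}K_{i\mu\nu}=\frac{3z_i}{q^2},\qquad z_i\equiv Z_i^{\mu\nu}q_\mu q_\nu .
\tag{3.6}
$$

Contracting $\delta h_i=\delta h$ with $\Pi^{\mu\nu}$ thus gives $z_i\xi_i=q^2\varphi$ at leading order.

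The linearized fluid equations are of first order, with a source of first order in $\delta h$. Their symbol is invertible unless $\omega=0$ or $\omega^2=c_s^2{\bf q}^2$ in the rest frame of a fluid. Away from these real cones, $\delta T_{\mu\nu}=O_0\,\delta h$.

It remains to impose (2.3). From (3.4) and (3.5),

$$
\begin{aligned}
3\,\delta Z_i&=q^2\xi_i\,\Pi-\tfrac12\eta\chi+O_1\xi_i+O_0(\varphi,\chi),\\
\delta{\cal G}&=\tfrac12q^2\chi-2q^2\varphi\,\Pi+O_1(\varphi,\chi),
\end{aligned}
\tag{3.7}
$$

and hence

$$
\delta{\cal E}=-q^2(\xi_1+\xi_2+2L\varphi)\,\Pi+\left(\tfrac12Lq^2+\eta\right)\chi+O_1(\xi_i,L\varphi,L\chi)+O_0(\varphi,\chi).
\tag{3.8}
$$

In the TT part of this equation, the operator on $\chi$ has principal symbol $\frac12Lq^2$ if $L>0$ and $\eta$ if $L=0$. In either case it is invertible, and $\chi=O_0(\xi_i,\varphi)$. Eliminating $\chi$ therefore does not change the leading term of the scalar part.

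The longitudinal part adds no condition. The Codazzi, Bianchi and fluid equations imply $\nabla^\mu\delta{\cal E}_{\mu\nu}=0$, and the divergence is invertible on longitudinal tensors when $q^2\ne0$.

The whole linearized system has thus been reduced to

$$
\left[\begin{pmatrix}z_1/q^2&0&-1\\0&z_2/q^2&-1\\1&1&2L\end{pmatrix}+O_{-1}\right]\begin{pmatrix}\xi_1\\\xi_2\\\varphi\end{pmatrix}=0 .
\tag{3.9}
$$

The determinant of this matrix is $D/(q^2)^2$, where

$$
\boxed{\,D(q)=2L\,z_1z_2+q^2\,(z_1+z_2)\,}
\tag{3.10}
$$

Where $D\ne0$, every series solution is pure gauge. At a simple root $\omega$ of $D$ the matrix has rank two. We can then eliminate two unknowns, leaving a scalar operator whose principal symbol is a nonzero multiple of $D$. The Cauchy-Kovalevskaya theorem supplies a phase with $D(\partial W)=0$, and the transport equations supply the amplitudes. *Every simple root of $D$ off the light cone and the fluid cones therefore gives a solution to all orders in $1/\lambda$, with $(\xi_1,\xi_2)\ne0$.*

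Two known limits check this result. When $Z_1=Z_2$, we have $D=2z(Lz+q^2)$. The second factor is the orbifold mode of [9,10], and the first is the mode that the orbifold removes. When $L=0$, (2.3) turns $D=0$ into $(\sigma h^{\mu\nu}-T^{\mu\nu})q_\mu q_\nu=0$, the dispersion relation of a membrane [12].

### 3.2. The Quadratic Action.

The sign of the energy of these waves must be found from the action. On a bulk solution, the action of ${\cal M}_i$ varies by $\int\pi_i\cdot\delta h_i$, where $\pi_i=3\sqrt{-h_i}\,Z_i/16\pi G$. Adding $\sum_i\int\pi_i\cdot(h-h_i)$ to (2.1) makes the conditions $h_i=h$ follow from the variational principle. With the bulk and fluid equations solved, the quadratic action is then

$$
S_2=\frac1{32\pi G}\int\!\sqrt{-h}\,\Big[3\sum_i(\delta h-\delta h_i)\cdot\delta Z_i-\delta h\cdot\delta{\cal E}\Big],
\tag{3.11}
$$

up to terms of order zero. We insert (3.7) and (3.8), and use $\Pi\cdot\delta h=6\varphi$ and $\Pi\cdot\delta h_i=6z_i\xi_i/q^2$. The terms of second order are

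$$
S_2=-\frac3{16\pi G}\int\!\sqrt{-h}\,\Big[\sum_iZ_i^{\mu\nu}\partial_\mu\xi_i\partial_\nu\xi_i-2\,\partial\varphi\cdot\partial(\xi_1+\xi_2)-2L(\partial\varphi)^2+\frac L{12}(\nabla\chi)^2\Big].
\tag{3.12}
$$

Varying the scalars reproduces (3.9). For $L>0$, eliminating $\varphi=-(\xi_1+\xi_2)/2L$ gives

$$
S_{\rm bend}=-\frac3{16\pi G}\int\!\sqrt{-h}\,\Big[\sum_iZ_i^{\mu\nu}\partial_\mu\xi_i\partial_\nu\xi_i+\frac1{2L}\big(\partial(\xi_1+\xi_2)\big)^2\Big].
\tag{3.13}
$$

For $L=0$, $\varphi$ instead imposes $\xi_2=-\xi_1$. On an empty brane the Lagrangian is then $-\frac12\sigma(\partial\xi_1)^2$, as the Nambu-Goto action requires.

## 4. Stability of a Robertson-Walker Brane.

On the background (2.4), the energy density of the bending modes is $\frac{3}{16\pi G}(\dot\xi^TA\,\dot\xi+\nabla\xi^TB\,\nabla\xi)$, where

$$
A=\begin{pmatrix}\kappa_1&0\\0&\kappa_2\end{pmatrix}+\frac1{2L}\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
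B=\begin{pmatrix}\gamma_1&0\\0&\gamma_2\end{pmatrix}+\frac1{2L}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\tag{4.1}
$$

Since $D=2L\det({\bf q}^2B-\omega^2A)$, the two speeds satisfy $\det(B-c^2A)=0$.

We call the brane *stable at short wavelengths*, or simply stable, when $A$ and $B$ are positive definite. For $L>0$ this holds if and only if

$$
(1+2L\kappa_1)(1+2L\kappa_2)>1,\qquad(1+2L\gamma_1)(1+2L\gamma_2)>1,
\tag{4.2}
$$

with all four factors positive. For $L=0$ the matrices are replaced by the numbers

$$
A=\kappa_1+\kappa_2=\hat\sigma+\hat\rho,\qquad B=\gamma_1+\gamma_2=\hat\sigma-\hat p .
\tag{4.3}
$$

On a stable brane, all roots $\omega$ of $D$ are real and the bending waves carry positive energy. Suppose instead that $A$ or $B$ has a negative eigenvalue. We set aside the degenerate cases in which the two values of $c^2$ coincide or one of them equals $0$, $1$, $c_s^2$ or $\infty$. There are then two possibilities.

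If both values of $c^2$ are positive, their eigenvectors $n$ diagonalize $A$ and $B$ together, with $n^TBn=c^2\,n^TAn$. One of them must have $n^TAn<0$. This wave is a ghost.

Otherwise $D$ has a simple root with ${\rm Im}\,\omega=\Gamma>0$ for real ${\bf q}$. An argument of Lax [16] then shows that the linearized problem is ill-posed. To state this invariantly, let $\Sigma_i$ be the traceless spatial part of $\delta(K_i{}^j{}_k)$. It is gauge invariant, since a change of brane coordinates shifts $\delta(K_i{}^j{}_k)$ by $v^\tau\dot\kappa_i\,\delta^j_k$. Let $u$ stand for all the perturbations, and ${\cal P}u=0$ for all the linearized bulk and brane equations. Well-posedness, even with a finite loss of derivatives, requires an estimate

$$
\sup_{0\le\tau\le\tau_0}\big(|\Sigma_1|+|\Sigma_2|\big)\le C\big(\|u\|_{r,\;\tau=0}+\|{\cal P}u\|_{r,\;0\le\tau\le\tau_0}\big)
\tag{4.4}
$$

for small $\tau_0$, where $\|\cdot\|_r$ is the supremum of all derivatives up to order $r$.

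To violate (4.4), solve $D(\partial W)=0$ on the growing root, with $W={\bf q}\cdot{\bf x}+i|{\bf x}|^2$ at $\tau=0$. On the brane,

$$
{\rm Im}\,W=|{\bf x}|^2-\Gamma\tau+O(\tau^2+\tau|{\bf x}|).
\tag{4.5}
$$

Because $\omega$ is not real, ${\rm Re}\,\eta>0$, so ${\rm Im}\,W$ increases into either bulk. Take a small box $|{\bf x}|,|y|\le\delta$, and let $\tau_0\ll\delta^2$. Then ${\rm Im}\,W$ is non-negative at $\tau=0$ and near the sides of the box, while $-{\rm Im}\,W$ attains a maximum $\Phi>0$ on the brane.

Now truncate the series of section three at high order, and cut it off smoothly near the sides. The initial data and the errors from the cutoff grow at most as powers of $\lambda$. With enough terms, the truncation error has $r$-norm $O(e^{\lambda\Phi})$. But (3.4) gives

$$
\Sigma_i{}^j{}_k\simeq\lambda^2\xi_i\left(q^jq_k-\tfrac13{\bf q}^2\delta^j_k\right),
$$

so the left side of (4.4) grows as $\lambda^2e^{\lambda\Phi}$. The estimate fails for every $r$.

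## 5. Vacuum Bubbles.

### 5.1. Bubbles Driven by Matter.

Comparing (4.1) with (2.6) gives an identity that holds for all bulk masses and all equations of state,

$$
\det A=\frac{\kappa_1\kappa_2}{L}\,\frac G{G_4}.
\tag{5.1}
$$

For $L=0$ it is replaced by $A=2\kappa_1\kappa_2\,G/G_4$.

With two interiors, $A$ and $G_4$ are evidently positive. With two exteriors, $A$ is negative on the vector $(1,-1)$. For a bubble, $\kappa_1>0>\kappa_2$, the entry $A_{11}$ is positive, so $A$ is positive definite exactly when $G_4<0$. The same conclusions hold at $L=0$. The possibilities are therefore:

| Geometry | Sign of $G_4$ | Kinetic energy |
|---|---|---|
| two interiors | always positive | positive |
| bubble | positive | has a negative direction |
| bubble | negative | positive |
| two exteriors | either | has a negative direction |

*A Robertson-Walker brane has both positive kinetic energy and positive $G_4$ if and only if both sides are interiors.* Outside the degenerate cases, every other cosmology with $G_4>0$ contains a ghost or is ill-posed.

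This conclusion also holds when the two sides have different Newton constants $G_i$, as in [5,8]. The tensor $Z_i$ in (2.3) is then multiplied by $G/G_i$. Absorbing this factor into $\xi_i$ replaces $\kappa_i$ by $\kappa_iG_i/G$ in $A$. The same replacement occurs in (2.6), so no sign changes. The result thus covers the stealth cosmologies of [7] at every epoch at which $G_4>0$.

We can identify the unhealthy mode explicitly for a bubble with $m_i=0$, $\ell_1<\ell_2$, $L>0$ and $G_4>0$. Here $\epsilon>0$. Setting $c^2=1-\epsilon s$ and using (2.7), the equation $D=0$ becomes

$$
\Psi(s)\equiv\frac{2L}s+\frac{\kappa_1}{\kappa_1^2s-1}+\frac{\kappa_2}{\kappa_2^2s-1}=0 .
\tag{5.2}
$$

The eigenvector at a root is $n_i=\kappa_i/(\kappa_i^2s-1)$. Since $n_1+n_2=-2L/s$, its norm is $n^TAn=-d\Psi/ds$.

On $0<s<\kappa_1^{-2}$, the function $\Psi$ runs from $+\infty$ to $-\infty$. On $s>\kappa_2^{-2}$, it starts from $-\infty$ and ends as $2G/(G_4s)>0$. Each interval therefore contains one of the two roots, and both roots are simple, with $c^2<1$. At the second root $d\Psi/ds>0$. If its $c^2$ is positive, this wave is a ghost bound to the brane. If its $c^2$ is negative, the problem is ill-posed.

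The bubble with $\ell_1\ll\ell_2\ll b\ell$, for which [3] obtained a completely standard expansion law, belongs to this class.

### 5.2. Bubbles Driven by a Bulk Mass.

A stable bubble must have $A_{22}>0$, that is, $|\kappa_2|<1/2L$. By (2.4),

$$
0<\frac{\dot R^2+k}{R^2}-\left(\frac{m_2}{R^4}-\frac1{\ell_2^2}\right)<\frac1{(b\ell)^2}.
\tag{5.3}
$$

Whatever matter a stable bubble carries, its expansion is fixed by the exterior geometry to within $(b\ell)^{-2}$. In particular, it cannot have a prolonged era with $X\propto R^{-3}$ while $X\gg(b\ell)^{-2}$.

Stable bubbles do exist. Take the flat exterior of [3], with $\ell_2=\infty$, $\ell_1=\ell$ and $\hat\sigma=1/\ell$. Substituting $X=m_2/R^4+\kappa_2^2$ into (2.5), the implicit function theorem gives

$$
\kappa_2=\hat\rho-\frac{2Lm_2+\ell(m_2-m_1)}{2R^4}+\cdots
\tag{5.4}
$$

for small $\rho$ and $m_i/R^4$. In this limit $\kappa_2,\gamma_2\to0$ and $\kappa_1,\gamma_1\to1/\ell$, so the stability conditions hold. The radiation-like cosmology $\dot R^2+k\simeq m_2/R^2$ of [3] is therefore stable at low density.

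Its early history is different when $L>0$. For $\rho=m_1=0$ and $m_2>0$, the exact solution is

$$
\kappa_2=-f(X),\qquad\frac{m_2}{R^4}=X-f^2,\qquad f(X)=LX+\sqrt{X+\ell^{-2}}-\ell^{-1}.
\tag{5.5}
$$

The derivative $d(f^2)/dX=(2L+1/\kappa_1)f$ increases from zero to infinity, so it equals one at a single value $X_*$. Below $X_*$ we have $G_4<0$, and $A$ is positive.

As $R$ decreases and $X\to X_*$, the derivative $X'$ tends to $-\infty$, and so does $\gamma_1=\kappa_1+X'/6\kappa_1$. The matrix $B$ thus acquires a negative eigenvalue while the background is still regular, and the earliest epoch is ill-posed.

The dark bubble [6] has $L=0$ and, in our definition, $G_4<0$. It obtains an attractive force by correlating the exterior geometry with the matter on the wall. By (4.3) it is stable while $p<\sigma$. However, the inflationary phase described in the second paper of [6] has a radiation density on the wall far above the tension. Treated as a thin wall carrying a perfect fluid, that phase has $c^2\simeq-1/3$ and is ill-posed.

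## 6. Stabilization by the Scalar Curvature Term.

Only two interiors can give a stable cosmology with $G_4>0$. Their kinetic energy is positive, as anticipated in [5], but $B$ need not be. Throughout this section we take $m_i=0$, $\rho>0$ and $\hat\sigma\ge1/\ell_1+1/\ell_2$, so that the effective cosmological constant is non-negative. The left side of (2.5) increases with $X$, and there is a unique solution $X>0$ at each density.

### 6.1. Equal AdS Lengths.

Let $\ell_1=\ell_2=\ell$, $\hat\sigma=2/\ell$ and $p=w\rho$, with $0<w<1$. The even and odd modes decouple, with $B$ proportional to $1+L\gamma$ and to $\gamma$ respectively. From (2.5) and (2.7),

$$
\gamma=\frac{(1-w)L\kappa^2-2w\kappa+(1+w)(L/\ell^2+2/\ell)}{2(1+L\kappa)} .
\tag{6.1}
$$

The numerator exceeds $-2\kappa$, so $1+L\gamma>0$ and the orbifold is always stable.

The odd mode requires the numerator itself to be positive for all $\kappa>1/\ell$. The numerator is automatically positive for $\kappa\le1/\ell$, so this requirement is that its discriminant be negative. *The universe without an orbifold is stable at all densities if and only if*

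$$
1+\frac L\ell>\frac1{\sqrt{1-w^2}} .
\tag{6.2}
$$

For radiation this is

$$
b>\frac3{\sqrt2}-2\simeq0.121 .
\tag{6.3}
$$

Below this value, the problem is ill-posed between the two zeros of (6.1). At $b=0$ this interval becomes the whole range $p>\sigma$. The unstable root is simple, so it persists when the two AdS lengths differ slightly.

### 6.2. Unequal AdS Lengths.

We now show that *if $-\rho<p\le\rho/3$ and*

$$
L\ge\tfrac14\min(\ell_1,\ell_2),
\tag{6.4}
$$

*the brane is stable at every density, and both bending modes are subluminal.* The larger AdS length may be infinite.

Use units with $L=1$, and let $\alpha=1/\ell_1\ge1/4$. Since $A>0$, we need only test $B$. Equation (2.5) gives

$$
\hat\rho\le X\left[1+\frac1{\kappa_1+\alpha}+\frac1{\kappa_2}\right].
\tag{6.5}
$$

We also have $\frac43(\kappa_1+\frac14)^{-1}\le\kappa_1^{-1}+\frac16$, because this is equivalent to $4\kappa_1^2-7\kappa_1+6\ge0$. Define $E=\epsilon-X$. Using $\hat\rho+\hat p\le\frac43\hat\rho$ in (2.7), we obtain

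$$
\gamma_i=\frac{\ell_i^{-2}-E}{\kappa_i},\qquad
E\le X\,\frac{1/(3\kappa_2)-1/2}{2+1/\kappa_1+1/\kappa_2}.
\tag{6.6}
$$

If $E\le0$, then $\gamma_1>0$ and $\gamma_2\ge0$, and (4.2) holds.

If $E>0$, then $\kappa_2<2/3$. Since $X\le\kappa_2^2$,

$$
-\gamma_2\le\frac E{\kappa_2}\le\frac{\kappa_2(2-3\kappa_2)}{6(1+2\kappa_2)}\le\frac1{24},
\tag{6.7}
$$

where the last step is equivalent to $12\kappa_2^2-6\kappa_2+1\ge0$. It follows that $E\le1/36$ and $\kappa_1^2\le\alpha^2+4/9$. Hence

$$
\gamma_1\ge\frac{\alpha^2-1/36}{\sqrt{\alpha^2+4/9}}\ge\frac5{12\sqrt{73}}>\frac1{21},
\tag{6.8}
$$

because the second expression increases with $\alpha$. Combining (6.7) and (6.8),

$$
(1+2\gamma_1)(1+2\gamma_2)>\frac{23}{21}\cdot\frac{11}{12}=\frac{253}{252}>1 ,
\tag{6.9}
$$

so $B$ is positive definite. Finally, $A-B=\epsilon\,{\rm diag}(1/\kappa_1,1/\kappa_2)$ is positive definite, which gives $0<c^2<1$.

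These stable universes can follow the standard expansion law as closely as we wish. Let $\rho_{\rm tot}$ be the matter density plus the excess of the tension over its critical value. Since $0<\kappa_i-1/\ell_i<X\ell_i/2$, equation (2.5) implies

$$
\frac{8\pi G}{3}\,\frac{\rho_{\rm tot}}{L+\frac12(\ell_1+\ell_2)}<\frac{\dot R^2+k}{R^2}<\frac{8\pi G}3\,\frac{\rho_{\rm tot}}L
\tag{6.10}
$$

at every density. The hierarchy $\ell_1\ll\ell_2\ll b\ell$ of [3] therefore does give a stable, standard cosmology with $G_4\simeq2G/b\ell$, once the exterior is replaced by a second interior and the tension is retuned.

## 7. Conclusions.

Without an orbifold, a brane with a curvature term has two bending modes, whose propagation on a general background is governed by the quartic (3.10). For a cosmology, the determinant of their kinetic matrix is tied to the sign of Newton's constant. As a result, a stable universe in which matter increases the expansion rate must have an interior on both sides. A vacuum bubble can be stable, but its expansion is then tied to the exterior geometry by (5.3). With two interiors and no bulk masses, the curvature term has a role beyond renormalizing Newton's constant. It is needed for the stability of the early radiation era, and a coefficient $L$ of a quarter of the smaller AdS length is always enough.

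These results concern the short-wavelength limit of the action (2.1). The conditions (4.2) do not by themselves prove well-posedness, since we have not analyzed waves on the light cone or the fluid cones. Nor do they exclude long-wavelength ghosts of the kind found in [8]. As a brane approaches maximal symmetry, its bending modes approach the light cone, and our expansion applies only at ever shorter wavelengths. If (2.1) is regarded as an effective theory, the instabilities found here matter when those wavelengths exceed its cutoff length, and the growth rate in an ill-posed epoch is then set by the cutoff.

## References

[1] L. Randall and R. Sundrum, "An alternative to compactification," Phys. Rev. Lett. **83**, 4690 (1999) [hep-th/9906064].

[2] P. Kraus, "Dynamics of anti-de Sitter domain walls," JHEP **9912**, 011 (1999) [hep-th/9910149].

[3] H. Collins and B. Holdom, "Brane cosmologies without orbifolds," hep-ph/0003173.

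[4] G. Dvali, G. Gabadadze and M. Porrati, "4D gravity on a brane in 5D Minkowski space," hep-th/0005016.

[5] Yu. Shtanov, V. Sahni, A. Shafieloo and A. Toporensky, "Induced cosmological constant and other features of asymmetric brane embedding," arXiv:0901.3074.

[6] S. Banerjee, U. Danielsson, G. Dibitetto, S. Giri and M. Schillo, "Emergent de Sitter cosmology from decaying anti-de Sitter space," Phys. Rev. Lett. **121**, 261301 (2018); U. Danielsson and S. Giri, "Dark bubbles, dark dimensions and fat gravitons," arXiv:2606.20942.

[7] H. Collins and B. Holdom, "Linearized gravity about a brane in an asymmetric bulk," hep-th/0006158; A. Padilla, "Infra-red modification of gravity from asymmetric branes," hep-th/0410033; C. Charmousis, R. Gregory and A. Padilla, "Stealth acceleration and modified gravity," arXiv:0706.0857.

[8] K. Koyama, A. Padilla and F. P. Silva, "Ghosts in asymmetric brane gravity and the decoupled stealth limit," arXiv:0901.0713.

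[9] M. A. Luty, M. Porrati and R. Rattazzi, "Strong interactions and stability in the DGP model," hep-th/0303116; A. Nicolis and R. Rattazzi, "Classical and quantum consistency of the DGP model," hep-th/0404159.

[10] K. Hinterbichler, A. Nicolis and M. Porrati, "Superluminality in DGP," arXiv:0905.2359.

[11] M. T. Anderson, "On boundary value problems for Einstein metrics," math/0612647; Z. An and M. T. Anderson, "Well-posed geometric boundary data in General Relativity, I: Dirichlet boundary data," arXiv:2505.07128.

[12] R. A. Battye and B. Carter, "Generic junction conditions in brane-world scenarios," Phys. Lett. **B509**, 331 (2001); H. Yang, B. Bonga and Z. Pan, "Dynamical instability of self-gravitating membranes," Phys. Rev. Lett. **130**, 011402 (2023); T. Pitre, B. Schneider and E. Poisson, "Self-gravitating thin shells are dynamically unstable on all angular scales," arXiv:2604.05980.

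[13] W. Israel, "Singular hypersurfaces and thin shells in general relativity," Nuovo Cim. **B44**, 1 (1966).

[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), ch. 18; for complex phases, J. Sjöstrand, "Singularités analytiques microlocales," Astérisque **95** (1982).

[15] J. Garriga and T. Tanaka, "Gravity in the Randall-Sundrum brane world," Phys. Rev. Lett. **84**, 2778 (2000) [hep-th/9911055].

[16] P. D. Lax, "Asymptotic solutions of oscillatory initial value problems," Duke Math. J. **24**, 627 (1957).
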